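\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A holonomy characterization of Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact strict lcK manifold, of arbitrary dimension, whose K\"ahler cover is reducible and non-flat. We prove that if the holonomy group of the flat factor is virtually cyclic, then $M$ is an Inoue surface. In particular, this holds whenever $b_1(M)=1$ and the flat factor is $\mC$.
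\end{abstract}
\maketitle

\section{Introduction}

A compact complex manifold $M$ of complex dimension $n\ge2$ is locally conformally K\"ahler (lcK) if its universal cover $\widetilde M$ has a K\"ahler metric on which $\pi_1(M)$ acts by homotheties. We call $\widetilde M$ the K\"ahler cover, and we say that $M$ is strict if some of these homotheties are not isometries.

Suppose that $M$ is strict and that $\widetilde M$ is reducible and non-flat. By a theorem of M.~Kourganoff \cite[Theorem 1.5]{k}, $\widetilde M$ is then a product $\mC^q\times N$, with $q\geq1$ and $N$ irreducible and incomplete. These manifolds form the difficult case in the work of A.~Moroianu and M.~Pilca on conformal vector fields \cite{mp}, and they have not been classified. The known examples come from the Oeljeklaus--Toma (OT) manifolds \cite{ot} of number fields with $s$ real places and one complex place; see \cite{dv,f}. The problem is to decide whether there are others.

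F.~Madani, A.~Moroianu and M.~Pilca \cite[Prop.~5]{mmp} proved that if $N$ has real dimension $2$, then $M$ is an Inoue surface of type $S^0$, which is the case $s=1$. A characterization of OT manifolds in a homogeneous setting is due to S.~Kanda \cite{ka}. Here we assume nothing about the dimension or the geometry of $N$.

The group $\pi_1(M)$ acts on $\mC^q$ by similarities. We call the group of their linear parts the \emph{holonomy group of the flat factor}. For the above OT manifolds it is isomorphic to $\mZ^s$. Our main result (Theorem \ref{thmmain}) solves the classification problem in the case corresponding to $s=1$: \emph{if the holonomy group of the flat factor is virtually cyclic, then $n=2$ and $M$ is an Inoue surface of type $S^0$}. It follows that \emph{these surfaces are the only compact strict lcK manifolds with $b_1=1$ whose K\"ahler cover has flat de Rham factor $\mC$}. We do not obtain the classification for larger holonomy groups (see Remark \ref{remlimit}).

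We deduce this from a result which does not involve holonomy (Theorem \ref{thmtorus}). Let a compact torus act holomorphically on an infinite cyclic K\"ahler cover of a compact strict lcK manifold, with an equivariant flat connection. \emph{If the deck transformation induces a semisimple automorphism of the torus with an eigenvalue off the unit circle, then $n=2$}.

The proof runs as follows. We choose a Killing field $v$ of the torus which is contracted by the deck transformation, and we study the flow of $Jv$. If this flow is incomplete, we show that its lifetime is a pluriharmonic function (Proposition \ref{propincomplete}). This determines the moduli of all eigenvalues, and Galois conjugation gives $n=2$.

The main task is to exclude complete flows. The connection provides a closed $1$-form $\alpha$ with $\alpha(v)=1$, whose norm decays at the large end of the cover. We prove that the renormalized energy of the harmonic representative of $\alpha$ does not increase when the K\"ahler potential is lowered (Proposition \ref{propenergy}). This uses the simplest case of the $\partial\bar\partial$-Bochner formula of Y.-T.~Siu \cite{siu}. By solving an obstacle problem for the Monge--Amp\`ere operator, we then move a large volume into a thin tube around a long trajectory of $Jv$, while $v$ stays bounded. The energy in the tube becomes too large. This argument works when $\alpha$ decays slowly. When $\alpha$ decays fast, we use instead a Hodge index inequality on $M$. Both cases rely on the pseudoeffectivity of the weight bundle, recently proved by C.~Pan, L.~Sheng and H.~You \cite{psy}.

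\section{Preliminaries}

Let $(X,J,g)$ be a connected K\"ahler manifold of complex dimension $n\ge2$, with K\"ahler form $\omega=g(J\cdot,\cdot)$. Volumes refer to the measure $\omega^n$, and $\Delta=\mathrm{div}\,\mathrm{grad}$. The letter $C$ denotes a positive constant which may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

For a real $1$-form $\alpha$ we put $\alpha^c=-\alpha\circ J$, and $d^cf=(df)^c$. Then $n\,\alpha\wedge\alpha^c\wedge\omega^{n-1}=|\alpha|^2\omega^n$. If $\alpha$ is closed, $d\alpha^c$ has type $(1,1)$ and
\begin{equation}\label{eqsiu}
dd^c(\alpha\wedge\alpha^c)=-d\alpha^c\wedge d\alpha^c .
\end{equation}
On real $(1,1)$-forms, the bilinear form
$$Q(B,B')=\frac{B\wedge B'\wedge\omega^{n-2}}{\omega^n}$$
has Lorentzian signature. Hence
\begin{equation}\label{eqindex}
Q(B,B)\,Q(\Omega,\Omega)\le Q(B,\Omega)^2\qquad\text{for every }\Omega>0.
\end{equation}

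\begin{lemma}\label{lemalg}
Let $\alpha$ be a real covector and $v$ a vector with $\alpha(v)=1$. Let $\Omega\ge0$ be a $(1,1)$-form with least eigenvalue $b$, and suppose that $\Omega(v,Jv)\le C_0b|v|^2$. Then
$$|v|^{-2}\,\Omega\wedge\omega^{n-1}\le C\,\alpha\wedge\alpha^c\wedge\Omega\wedge\omega^{n-2},$$
where $C$ depends only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
Let $H=\ker\alpha\cap\ker\alpha^c$. The right-hand side is a constant multiple of $|\alpha|^2\tr(\Omega|_H)\,\omega^n$. Every unit vector can be written as $e=e'+sv$, with $e'\in H$, $s\in\mC$, $|s|\le|\alpha|$ and $|e'|\le2|\alpha||v|$. Since $b\le\tr(\Omega|_H)$, we get $\Omega(e,Je)\le C|\alpha|^2|v|^2\tr(\Omega|_H)$.
\end{proof}

We write psh for plurisubharmonic. For a locally bounded $\omega$-psh function $u$, let $\MA(u)=(\omega+dd^cu)^n$. We will use the following standard facts.

\smallskip
(P1) The operator $\MA$ is weakly continuous along locally bounded sequences which increase almost everywhere. If $u$ is the regularized upper envelope of the $\omega$-psh functions lying below an obstacle, then $\MA(u)=0$ on every open set where the obstacle is continuous and strictly larger than $u$ \cite{bt}.

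(P2) If $u\le u'$, where $u'$ is either locally bounded and $\omega$-psh, or smooth, then $\MA(u)\le(\omega+dd^cu')^n$ on $\{u=u'\}$. This follows from the inequality $\MA(\max(u,u'))\ge1_{\{u\ge u'\}}\MA(u)$; see \cite[Ch.~3]{gz}. In the smooth case one notes that $u'$ is $(1+\varepsilon)\omega$-psh near $\{u=u'\}$.

(P3) Let $u_\varepsilon(x)$ be the average of $u(\exp_x\varepsilon\zeta)$ against a smooth, compactly supported radial probability density on $T_xX$. If $u$ is locally bounded and $\omega$-psh, then $dd^cu_\varepsilon\ge-(1+o(1))\omega$, uniformly on compact sets \cite[\S\S8--9]{d}.

(P4) Let $u$ be locally bounded and quasi-psh on an open subset of $\mC^n$, and let $u*\rho_\varepsilon$ be its standard mollification. For every fixed $K>0$, the difference $\sup_{B(x,K\varepsilon)}u-u*\rho_\varepsilon(x)$ tends to $0$ locally uniformly. This is the estimate underlying the regularization theorem of \cite{bk}.

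(P5) The non-positive $\omega$-psh functions which vanish at some point of a given compact set form a compact subset of $L^1_{\rm loc}$. For every compact set $K$ there is $b>0$ such that $\int_Ke^{-bu}\omega^n$ is bounded on this family \cite[Ch.~1--2]{gz}.
\smallskip

\begin{lemma}\label{lemcontact}
In the setting of {\rm(P3)}, let $h\ge u$ be smooth near a density point $x$ of $\{u=h\}$. Then $dd^cu_\varepsilon(x)\to dd^ch(x)$.
\end{lemma}

\begin{proof}
We have $h-u\ge0$ and $\Delta(h-u)\le C$. The mean of $h-u$ on a ball of radius $r$ centred at a contact point is therefore at most $Cr^2$. The ball $B(x,r)$ can be covered, with bounded overlap, by such balls of radius $o(r)$. So the mean of $h-u$ on $B(x,r)$ is $o(r^2)$, and the second derivatives of $(h-u)_\varepsilon$ at $x$ tend to $0$.
\end{proof}

We now describe the objects studied in Sections 3--6.

\begin{definition}
A \emph{cyclic K\"ahler cover} is a triple $(X,\omega,\gamma)$, where $\gamma$ is a biholomorphism generating a free, proper and cocompact action of $\mZ$, and $\gamma^*\omega=\lambda\omega$ with $\lambda>1$.

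A \emph{flat torus action} on it is a holomorphic action of a compact torus $T$, normalized by $\gamma$, for which there is a closed $1$-form $\vartheta$ with values in the Lie algebra $\ft$ such that
$$\vartheta(v)=v\quad\text{for all }v\in\ft,\qquad\gamma^*\vartheta=A\vartheta .$$
Here we identify elements of $\ft$ with vector fields, and $A=\gamma_*$ is the induced automorphism of $T$, called the \emph{monodromy}.
\end{definition}

We assume that $A$ is semisimple and has an eigenvalue of modulus different from $1$. After replacing $\gamma$ by a power, all real eigenvalues of $A$ are positive. After averaging, $\omega$ is $T$-invariant. We put $M=X/\langle\gamma\rangle$.

By Gauduchon's theorem \cite{g}, there is a smooth function $t$ on $X$ with
\begin{equation}\label{eqt}
t\circ\gamma=t+\log\lambda,\qquad\Delta e^{(1-n)t}=0 .
\end{equation}
Averaging $e^{(1-n)t}$, we take $t$ to be $T$-invariant. The function $t$ is proper, and the metric $\omega_0=e^{-t}\omega$ descends to $M$.

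The result \cite[Corollary 3.6]{psy} states that on every compact lcK manifold the Bott--Chern class of the weight bundle is pseudoeffective. In our notation this is the class of $dd^ct$. So there is a psh function $\psi\not\equiv-\infty$ on $X$ with
\begin{equation}\label{eqpsi}
\psi\circ\gamma=\psi+\log\lambda,\qquad\psi\le t,
\end{equation}
and we may take it $T$-invariant.

A minimal $A$-invariant subspace $U\subset\ft$ has dimension $1$ or $2$. It has a scalar product for which $A|_U$ is $\lambda^c$ times a rotation, and we call $c$ its \emph{weight}. Let $\vartheta_U$ be the projection of $\vartheta$ to $U$ along an invariant complement. By cocompactness,
\begin{equation}\label{eqsize}
|v|^2\asymp e^{(1-2c)t}\quad\text{for unit }v\in U,\qquad|\vartheta_U|^2\asymp e^{-(1-2c)t}.
\end{equation}

\begin{lemma}
There is a minimal invariant subspace $U$ of weight $c<0$ with $\omega(U,\ft)=0$.
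\end{lemma}

\begin{proof}
As $T$ is abelian, $\omega$ restricts to a constant $2$-form $\sigma$ on $\ft$, and $A^*\sigma=\lambda\sigma$. Recall that $|\det A|=1$. If $\sigma\ne0$, the determinant of $A$ on $\ft/\ker\sigma$ has modulus greater than $1$, so $A|_{\ker\sigma}$ has an eigenvalue of modulus less than $1$. If $\sigma=0$, this follows from the assumption on $A$.
\end{proof}

We fix such a subspace $U$ and set
$$\delta=1-2c>1.$$
We denote by $f^v_y$ the local flow of $Jv$ at time $y$. A function $f\colon X\to U$ is called \emph{equivariant} if $f\circ\gamma=Af$.

\begin{lemma}\label{lemharm}
If $\delta\le n-1$, there is a $T$-invariant equivariant function $f$ such that $\vartheta_U+df$ is coclosed.
\end{lemma}

\begin{proof}
We have $1-n<c<0$, so \eqref{eqt} gives $\Delta e^{ct}=c(c+n-1)|dt|^2e^{ct}\le0$, and this function is not identically zero. If $f$ is equivariant and harmonic, then $|f|$ is subharmonic and $|f|e^{-ct}$ attains its maximum. The strong maximum principle gives $f=0$. The operator $e^t\Delta$ on equivariant functions is elliptic of index zero on $M$, hence invertible. This gives a unique solution $f$. Its average over $T$ is again a solution, so $f$ is $T$-invariant.
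\end{proof}

\section{Incomplete flows}

In this section we show that the lifetime of an incomplete flow is pluriharmonic.

\begin{prop}\label{propincomplete}
Let $v\in U$ be a unit vector, and let $\ell\colon X\to(0,\infty]$ be the forward lifetime of the flow of $Jv$. If $\ell\not\equiv\infty$, then $\ell$ is finite and pluriharmonic, and $\dim U=1$.
\end{prop}

\begin{proof}
We work on the universal cover of $X$ and write $f_y=f_y^v$. Let $d\mu=\omega(v,\cdot)$, so that $\mathrm{grad}\,\mu=Jv$. The $\omega_0$-norm of $Jv$ is at most $Ce^{-ct}\le C(1+|v|^2)$. As $\omega_0$ is complete, $\mu\to\pm\infty$ along every trajectory which ends in finite time.

The function $S(p,y)=\int_0^y\mu(f_sp)\,ds$ is strictly convex in $y$. Where it is defined, the form $\omega+dd^cS(p,\mathrm{Im}\,\zeta)$ is the pull-back of $\omega$ by the holomorphic flow $(p,\zeta)\mapsto\exp(\zeta v)p$, so it is semipositive. For $R\in\mR$ put
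$$u_R(p)=\inf_y\,\bigl(S(p,y)-Ry\bigr),$$
where $y$ runs over the interval of existence. If we add $\varepsilon y^2$, the infimum is attained at a non-degenerate interior point, and it is $\omega$-psh in $p$ by Kiselman's minimum principle \cite{ki}. Letting $\varepsilon\downarrow0$, we see that $u_R$ is $\omega$-psh or identically $-\infty$.

Consider a ball on which $m_0\le\mu\le m_1$, and let $R>m_1$. On this ball,
$$\frac{u_R}{R-m_0}=\inf_{0\le y<\ell}\Bigl(\frac{S(\cdot,y)-m_0y}{R-m_0}-y\Bigr)$$
decreases to $-\ell$ as $R\to\infty$. Thus $-\ell$ is psh. In particular $\ell\in L^2_{\rm loc}$ and $\{\ell=\infty\}$ is pluripolar. Since $0\ge u_R\ge-(R-m_0)\ell$, the mass of $\omega+dd^cu_R$ on a smaller ball $B$ is at most $CR$ for large $R$.

Let $O_R\subset B$ be the open set of points whose trajectory reaches $\{\mu=R\}$. It contains $B\cap\{\ell<\infty\}$. Let $y_R(p)$ be the time of arrival and $r_R(p)=f_{y_R(p)}(p)$. On $O_R$ we have $d^cu_R=\int_0^{y_R}f_s^*\omega(Jv,\cdot)\,ds$, so the homotopy formula gives $\omega+dd^cu_R=r_R^*\omega$. Hence
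\begin{equation}\label{eqmass}
\int_{O_R}\tr(r_R^*\omega)\,\omega^n\le CR .
\end{equation}

Let $dx$ be any real component of $\vartheta_U$ with $dx(v)=1$, and define
$$w_R=x\circ r_R-iy_R\qquad\text{on }O_R.$$
For a tangent vector $\xi$ at $p$, write its image under the differential of $f_y$, with $y=y_R(p)$, as $av+bJv+\xi'$, where $\xi'\perp v,Jv$. Then $dy_R(\xi)=-b$ and $dr_R(\xi)=av+\xi'$. It follows that
$$dw_R(\xi)=a+ib+dx(\xi'),\qquad r_R^*\omega(\xi,J\xi)=|\xi'|^2 .$$
The term $a+ib$ is complex linear in $\xi$. At the point $r_R(p)$ we have $|dx|^2\le C|v|^{-2}=C\,\partial y_R/\partial R$, by \eqref{eqsize}. Therefore
$$|\bar\partial w_R|^2\le C\,\frac{\partial y_R}{\partial R}\,\tr(r_R^*\omega).$$
By \eqref{eqmass} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqdbar}
\frac1{R_0}\int_{R_0}^{2R_0}\!\!\int_{O_R}|\bar\partial w_R|\,\omega^n\,dR\le C\Bigl(\int_B(\ell-y_{R_0})\,\omega^n\Bigr)^{1/2}\underset{R_0\to\infty}{\longrightarrow}0 .
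\end{equation}

The function $dx(Jv)$ is bounded. Hence $|w_R|\le C(1+\ell)$, and $w_R$ converges in $L^2(B)$ to $w=x_\infty-i\ell$, where $x_\infty$ is the limit of $x$ along the trajectory. The set $B\setminus O_R$ is relatively closed and polar, so locally it can be cut off by functions whose gradients tend to $0$ in $L^2$. Thus, for almost every $R$, the integrable form $\bar\partial w_R$ is the distributional derivative of $w_R$ on all of $B$. By \eqref{eqdbar}, $w$ is holomorphic. The psh function $-\ell$ agrees with $\mathrm{Im}\,w$ almost everywhere, hence everywhere.

Finally, suppose that $\dim U=2$. Choose $v'\in U$ and a component $dx'$ of $\vartheta_U$ with $dx'(v)=0$ and $dx'(v')=1$. Applied to $x$ and to $x+x'$, the construction gives two holomorphic functions with the same imaginary part. So $x'_\infty$ is constant. This is absurd, because $x'_\infty$ increases at unit speed along the flow of $v'$.
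\end{proof}

\section{Harmonic forms and K\"ahler potentials}

In this section we assume that $\delta<n-1$, so that $n\ge3$, and we exclude complete flows. For a unit vector $v\in U$, Lemma \ref{lemharm} gives a closed, coclosed and $T$-invariant real $1$-form $\alpha$ with
$$\alpha(v)=1,\qquad|\alpha|^2\le Ce^{-\delta t},$$
where $C$ does not depend on $v$.

\begin{prop}\label{propenergy}
Let $\varphi\le0$ be a smooth $T$-invariant function which is constant for $t\ll0$ and zero for $t\gg0$, and suppose that $\omega_1:=\omega+dd^c\varphi\ge\frac13\omega$. Let $\nu\ge0$ be the smallest function with $\omega_1^{n-1}\ge(1-\nu)\omega^{n-1}$. Then for every relatively compact Borel set $Z$,
$$\int_Z\frac{\omega_1^n}{\omega_1(v,Jv)}\le C\int_X(1_Z+\nu)\,e^{-\delta t}\,\omega^n,$$
with $C$ independent of $\varphi$, $Z$ and $v$.
\end{prop}

\begin{proof}
By \eqref{eqt}, $X$ carries a non-constant positive harmonic function. So the completion $\mathcal H$ of $\mathcal C^\infty_c(X)$ for the Dirichlet norm embeds in $H^1_{\rm loc}$. In this proof we write $\omega(s)=\omega+s\,dd^c\varphi$ for $s\in[0,1]$. Define
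\begin{multline*}
F(s)=\min_{f\in\mathcal H}\Bigl(\int_X(\alpha+df)\wedge(\alpha+df)^c\wedge\bigl(\omega(s)^{n-1}-\omega^{n-1}\bigr)\\
+\int_Xdf\wedge d^cf\wedge\omega^{n-1}\Bigr).
\end{multline*}
The form $dd^c\varphi$ has compact support, and the quadratic part of the functional is coercive. The minimizer $f_s$ is therefore unique, hence $T$-invariant, and depends smoothly on $s$. Since $\alpha$ is coclosed, the Euler--Lagrange equation for $\alpha_s=\alpha+df_s$ is $d\alpha_s^c\wedge\omega(s)^{n-1}=0$. By \eqref{eqsiu} and \eqref{eqindex} for the metric $\omega(s)$,
\begin{equation}\label{eqsub}
dd^c(\alpha_s\wedge\alpha_s^c)\wedge\omega(s)^{n-2}\ge0 .
\end{equation}
Moreover $F(0)=0$ and
$$F'(s)=(n-1)\int_Xdd^c\varphi\wedge\alpha_s\wedge\alpha_s^c\wedge\omega(s)^{n-2}.$$

We claim that $F'(s)\le0$. For large $L$, the function $f_s$ is $\omega$-harmonic on $\{t<-L\}$. Let $b>\max_{\{t=-L\}}|f_s|$. Testing the equation with the restrictions of $(\pm f_s-b)_+$ to $\{t<-L\}$, which belong to $\mathcal H$, shows that $|f_s|\le b$ there. Caccioppoli's inequality then gives, as $j\to\infty$,
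$$e^j\int_{\{|t+j|\le1\}}|\alpha_s|^2\omega^n=O\bigl(e^{-(n-1-\delta)j}+e^{-(n-2)j}\bigr)\longrightarrow0 .$$
Let $\chi_j=\chi(t+j)$, where $\chi$ increases from $0$ to $1$ on $[-1,1]$. Since $|dd^c\chi_j|\le Ce^j$, replacing $\varphi$ by $\chi_j\varphi$ in the first factor of the formula for $F'(s)$ changes the integral by $o(1)$. The function $\chi_j\varphi$ is non-positive and compactly supported. So the claim follows from \eqref{eqsub} by integration by parts.

Thus $F(1)\le0$. Put $\nu'=\nu$ outside $Z$ and $\nu'=\frac12(1+\nu)$ on $Z$. Then $\nu'\le1-\frac12\,3^{1-n}$, and
$$\omega_1^{n-1}-\omega^{n-1}\ge\tfrac12\,1_Z\,\omega_1^{n-1}-\nu'\omega^{n-1},\qquad
\nu'|\alpha_1|^2\le|df_1|^2+\frac{\nu'}{1-\nu'}|\alpha|^2 .$$
Inserting these two inequalities in $F(1)\le0$, we obtain
$$\int_Z|\alpha_1|^2_{\omega_1}\,\omega_1^n\le C\int_X(1_Z+\nu)|\alpha|^2\omega^n.$$
As $\alpha_1(v)=1$, we have $|\alpha_1|^2_{\omega_1}\ge1/\omega_1(v,Jv)$, which finishes the proof.
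\end{proof}

\begin{prop}\label{propslow}
If $\delta<n-1$, then $Jv$ is incomplete for some $v\in U$.
\end{prop}

\begin{proof}
Assume that all these vector fields are complete. Let $R$ be a large number. All constants $C$ below are independent of $R$.

{\bf Step 1. A long trajectory.} There are a unit vector $v\in U$ and a point $p$ such that
\begin{equation}\label{eqbrody}
0\le t(p)\le\log\lambda,\qquad t(f^v_yp)\le t(p)+1\quad\text{for }|y|\le R .
\end{equation}
We argue as in Brody's lemma \cite{br}. If this failed, then by equivariance we could find, for every point $p$ and every unit vector $v$, a time $y$ with $|y|\le CRe^{ct(p)}$ and $t(f_y^vp)>t(p)+1$. Iterating along one trajectory, and using $c<0$, we would reach $t=+\infty$ in finite time. This contradicts completeness.

{\bf Step 2. The obstacle.} Since $c<0$, the field $Jv$ and its covariant derivative are bounded for $\omega_0$ on $\{t\le\log\lambda+3\}$. By Gronwall's lemma there is a radius $r=e^{-CR}$ such that $t(f_y^vz)\le t(p)+2$ whenever $|y|\le R$ and $z$ is within $\omega_0$-distance $r$ of $p$.

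The field $Jv$ is orthogonal to the $T$-orbits, because $\omega(v,\ft)=0$. Let $\Sigma$ be the closed $\omega_0$-geodesic disc of radius $r$ at $p$ which is normal to the orbit and to $Jv$, with normal coordinate $z$. The map
$$T\times[-R,R]\times\Sigma\to X,\qquad(k,y,z)\mapsto k\cdot f^v_y(z),$$
is a local diffeomorphism, and we call its image the tube. On the source consider the function
$$\hat h=1+y^2-R^2+2R^2|z|^2/r^2,$$
which is positive on the boundary. Let $h(x)$ be the minimum of $0$ and of the values of $\hat h$ at the preimages of $x$. Then $h$ is continuous and $T$-invariant, and $-R^2\le h\le0$. Near a point where $h<0$, it is the minimum of finitely many smooth branches $h_i$, each satisfying
\begin{equation}\label{eqbranch}
dd^ch_i(v,Jv)=\partial_y^2\hat h=2 .
\end{equation}
Moreover,
\begin{equation}\label{eqdeep}
h\le-R^2/4\quad\text{on a ball around }p\text{ of volume at least }e^{-CR}.
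\end{equation}

{\bf Step 3. The envelope.} Let $-L\ll0$ be a regular value of $t$. Let $\varphi$ be the regularized upper envelope of the $\omega$-psh functions $u\le h$ with $u\le-R^2$ on $\{t\le-L\}$. Let $\varphi_L$ be defined in the same way, with $0$ in place of $h$.

There is a smooth $\omega$-psh function $\underline\varphi\le0$ which equals $-R^2$ for $t\le\log\lambda+3$ and $0$ for $t\gg0$: it suffices to take a sufficiently slowly increasing function of $t$. We have $\underline\varphi\le\varphi\le\varphi_L\le0$. Both envelopes are $T$-invariant, vanish for $t\gg0$, and equal $-R^2$ on $\{t\le-L\}$.

We claim that
\begin{equation}\label{eqend}
\MA(\varphi)(\{t\le-L\})\le1
\end{equation}
if $L$ is large enough in terms of $R$. Choose $t_1$ with $\underline\varphi=0$ on $\{t\ge t_1-1\}$, and let $\psi$ be as in \eqref{eqpsi}. For $\varepsilon>0$, the function $\max(\underline\varphi,\varepsilon(\psi-t_1))$ on $\{t\le t_1\}$, extended by $0$, is a competitor for $\varphi_L$ when $L$ is large. So $\varphi_L$ increases to $0$ almost everywhere, and $\MA(\varphi_L)\to\omega^n$ weakly by (P1). The measure $\MA(\varphi_L)-\omega^n$ has total mass zero by Stokes' formula, and it is supported in $\{t\le t_1\}$, a set of finite volume. It follows that $\MA(\varphi_L)(\{t\le-L\})\to0$. Now \eqref{eqend} follows from (P2).

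Fix such an $L$, and put
$$m=\Vol\{\varphi<0\},\qquad Z=\{\varphi=h<0\}.$$
The measure $\MA(\varphi)-\omega^n$ has total mass zero, and by (P2) it is non-positive on $\{\varphi=0\}$. Using (P1) and \eqref{eqend}, we get
\begin{equation}\label{eqm}
m\le\MA(\varphi)(\{\varphi<0\})\le\MA(\varphi)(Z)+1 .
\end{equation}

{\bf Step 4. The volume $m$ is bounded.} Let $\varphi_\varepsilon$ be the regularization of $\varphi$ from (P3), taken equal to $\varphi$ near the two ends, where $\varphi$ is constant. For small $\varepsilon$, Proposition \ref{propenergy} applies to $\frac12\varphi_\varepsilon$. The corresponding functions $\nu$ are bounded and supported in a fixed compact set. By Lemma \ref{lemcontact}, they tend to $0$ almost everywhere on $\{\varphi=0\}$.

By the same lemma, at almost every point of $Z$ the forms $dd^c\varphi_\varepsilon$ converge to $\sigma=dd^ch_i$, where $h_i$ is a branch in contact with $\varphi$. On $Z$ we have $\omega+\sigma\ge0$, and (P2) gives
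$$\MA(\varphi)\le(\omega+\sigma)^n\le2^n\bigl(\omega+\tfrac12\sigma\bigr)^n .$$
Since $t$ is bounded above on the tube, \eqref{eqsize} and \eqref{eqbranch} give $(\omega+\frac12\sigma)(v,Jv)=|v|^2+1\le C$ on $Z$. By \eqref{eqm}, Proposition \ref{propenergy} and Fatou's lemma,
$$m-1\le C\int_{\{\varphi<0\}}e^{-\delta t}\omega^n .$$
For every real $s$, the last integral is at most $Ce^{(n-\delta)s}+e^{-\delta s}m$, as one sees by splitting it at the level $t=s$. Taking $e^{ns}=m$, we find $m-1\le Cm^{1-\delta/n}$. Hence $m\le C$.

{\bf Step 5. Conclusion.} By Step 4, there is a compact set, independent of $R$, whose volume exceeds $m$. So $\varphi$ vanishes at some point of this set. By (P5), there is $b>0$ independent of $R$ such that $\int_Ke^{-b\varphi}\omega^n\le C$, where $K=\{-1\le t\le\log\lambda+1\}$. On the other hand, by \eqref{eqdeep} this integral is at least $e^{bR^2/4-CR}$. For large $R$ this is a contradiction.
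\end{proof}

\section{Invariant plurisubharmonic functions}

We now exclude complete flows when $\delta\ge n-1$. In the next two lemmas we assume that $Jv$ is complete for every $v\in U$. Then $U\otimes\mC$ acts holomorphically on $X$, and the action is locally free because $\omega(U,U)=0$.

\begin{lemma}\label{leminv}
There is a psh function satisfying \eqref{eqpsi} which is invariant under $T$ and under $U\otimes\mC$.
\end{lemma}

\begin{proof}
Start with a $T$-invariant function $\psi$ as in \eqref{eqpsi}. For $y\in U$ let $f_y$ be the time-one flow of $Jy$. For every $p$, the function $y\mapsto\psi(f_yp)$ is convex or identically $-\infty$. For $p\in\{\psi<s\}$, let $\ell_s(p)$ be the distance from $0$ to the complement of the convex open set $\{y\in U:\psi(f_yp)<s\}$. This is the infimum of the support function of that set over unit vectors, and it is lower semicontinuous in $p$. By Kiselman's minimum principle, $-\ell_s$ is psh or identically $-\infty$ on each component of $\{\psi<s\}$.

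Fix a ball $B$. As $s\to\infty$, the components containing $B$ exhaust $X$. If $\ell_s\equiv\infty$ on $B$ for some $s$, then $\psi$ is bounded above, hence constant, on every orbit, and we are done.

Otherwise, a subsequence of $\ell_s/\int_B\ell_s\,\omega^n$ converges in $L^1_{\rm loc}$ to a plurisuperharmonic function $W\ge0$ with $\int_BW\omega^n=1$. We have
$$|\ell_s\circ f_y-\ell_s|\le|y|,\qquad\ell_s\circ\gamma=\lambda^c\ell_{s-\log\lambda}\le\lambda^c\ell_s,$$
and $\ell_s\uparrow\infty$ by completeness. So $W$ is invariant under $T$ and $U\otimes\mC$, and $W\circ\gamma\le\lambda^cW$.

The functions with all these properties form a non-empty compact convex subset of $L^1_{\rm loc}$. By the Schauder--Tychonoff theorem, the map $W\mapsto W\circ\gamma/\int_B(W\circ\gamma)\,\omega^n$ has a fixed point in it. This fixed point satisfies $W\circ\gamma=\lambda^{-\kappa}W$ with $\kappa\ge-c>0$. Up to an additive constant, $-\kappa^{-1}\log W$ is the required function.
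\end{proof}

\begin{lemma}\label{lemapprox}
Let $\psi$ be as in Lemma \ref{leminv}. For $R\ge1$ there are smooth $T$-invariant functions $\psi_R$, converging to $\psi$ in $L^1_{\rm loc}$, such that $\psi_R-t$ is $\gamma$-invariant, $-R-1\le\psi_R-t\le1$, and
\begin{gather*}
dd^c\psi_R\ge-Ce^{-R-\psi_R}\,\omega,\\
|dd^c\psi_R(v,Jv)|+(d\psi_R\wedge d^c\psi_R)(v,Jv)\le Ce^{-R-\psi_R}|v|^2
\end{gather*}
for all $v\in U$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
Put $u=\log(e^\psi+e^{t-R})$ and $b=e^{t-R-u}$, so that $\frac12e^{-R}\le b\le1$. Let $Y=Jv$. Since $\psi$ is psh and $Y\psi=0$, we have, in the sense of distributions,
$$dd^cu\ge b\,dd^ct,\qquad Yu=b\,Yt,\qquad Y^2u=b\,Y^2t+b(1-b)(Yt)^2 .$$
Thus
\begin{equation}\label{equ}
dd^cu\ge-Cb\,\omega_0,\qquad|Y^2u|+|Yu|^2\le Cb\,|v|^2_{\omega_0}.
\end{equation}
These are the required bounds, and it remains to smooth $u$ for fixed $R$.

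Cover $M$ by finitely many holomorphic charts, lifted to $X$, in which the vector fields of $U\otimes\mC$ are constant. Let $u_i=u*\rho_\varepsilon$ in the $i$-th chart. By (P4), $u_i$ differs by $o(1)$, uniformly, from the supremum of $u$ over the $\omega_0$-ball of radius $\varepsilon$. The same fact shows that the $\rho_\varepsilon$-mean of $|u-u_i(x)|$ around $x$ is uniformly $o(1)$. So for small $\varepsilon$ the functions $u_i$ satisfy \eqref{equ}, with $e^{t-R-u_i}$ in place of $b$ and with a constant still independent of $R$.

We regard $u_i-t$ as functions on open subsets of $M$. On overlaps their differences tend to $0$ uniformly. Their second derivatives along $Y$ are bounded, so the first derivatives of the differences along $Y$ also tend to $0$.

Choose smooth functions $\chi_i\le0$ which equal $-1$ near the boundary of the $i$-th chart and whose zero sets cover $M$. Let $u'$ be $t$ plus the regularized maximum, of width $\kappa$, of the functions $u_i-t+3\kappa\chi_i$. For $\varepsilon$ small in terms of $\kappa$, it is smooth and satisfies the bounds \eqref{equ} up to errors $O(\kappa)$. Indeed, the additional second-order term in a regularized maximum is semipositive, and along $Y$ it is $O((\kappa+o(1))^2/\kappa)$. These errors are absorbed by taking $\kappa\ll e^{-R}$.

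Finally, $u'$ is within $O(\kappa)+o(1)$ of a $T$-invariant function, namely the above supremum. Its average $\psi_R$ over $T$ therefore has all the stated properties.
\end{proof}

\begin{prop}\label{propfast}
If $\delta\ge n-1$, then $Jv$ is incomplete for some $v\in U$.
\end{prop}

\begin{proof}
Assume the contrary. Let $\psi$ be given by Lemma \ref{leminv}, and put $a=\delta-n+1\ge0$. We consider forms $\alpha=\vartheta_U+df$ with $f$ equivariant. Expressions which are quadratic in $\alpha$ are summed over an orthonormal basis of $U$. We write $S=\alpha\wedge\alpha^c$ and $B=d\alpha^c$. Since $2c+a+n-2=0$, all the integrands below descend to $M$.

{\bf Case 1: $a=0$.} Take $\alpha$ from Lemma \ref{lemharm}. Then $B$ is primitive, and $\int_MB\wedge B\wedge\omega^{n-2}=0$ by Stokes' formula. So $B=0$ and $S$ is closed. Hence $\int_Mdd^c\psi\wedge S\wedge\omega^{n-2}=0$. As $dd^c\psi(v,Jv)=0$, Lemma \ref{lemalg} applies to the density of $dd^c\psi$ with respect to its trace measure, and gives $dd^c\psi=0$. Integrating $d(e^{(1-n)\psi}d^c\psi\wedge\omega^{n-1})$ over $M$, we find $d\psi=0$. This contradicts \eqref{eqpsi}.

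{\bf Case 2: $a>0$.} With $\psi_R$ as in Lemma \ref{lemapprox}, put
$$\beta=dd^c\psi_R,\qquad\tau=d\psi_R\wedge d^c\psi_R,\qquad\eta=\varepsilon e^{-\psi_R}\omega,$$
and
$$P=\beta+\eta,\qquad\Omega=P+a\tau .$$
The parameter $\varepsilon$ ranges between $\varepsilon_0=C_0e^{-R}$ and $\varepsilon_1=e^{-R\max(1-a,0)}$. The constant $C_0$ is chosen so that $P\ge\frac12\eta$. Note that $\varepsilon_1/\varepsilon_0\to\infty$ as $R\to\infty$. We abbreviate $\int_MG\,e^{a\psi_R}\omega^n$ by $\langle G\rangle$, and we set
$$E(\varepsilon)=\min_f\,\langle Q(S,\Omega)\rangle .$$
This is a coercive elliptic problem on $M$. Its minimizer is unique and smooth, and it is $T$-invariant by averaging. From now on $\alpha$ is the minimizing form, so that $\varepsilon E'(\varepsilon)=\langle Q(S,\eta)\rangle$.

We first show that, for large $R$,
\begin{equation}\label{eqE}
C^{-1}\le E(\varepsilon)\le C\qquad\text{on }[\varepsilon_0,\varepsilon_1].
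\end{equation}
The competitor $f=0$ bounds $E(\varepsilon)$ from above by a constant times
\begin{multline*}
\int_Me^{a\psi_R-\delta t}\,\Omega\wedge\omega^{n-1}\\
=\frac1a\int_Me^{-\delta t}dd^c(e^{a\psi_R})\wedge\omega^{n-1}+\varepsilon\int_Me^{(a-1)(\psi_R-t)}\omega_0^n .
\end{multline*}
We have $\Omega\ge\frac12\eta$ and $\Omega(v,Jv)\le C\eta(v,Jv)$. So, by Lemma \ref{lemalg} and \eqref{eqsize}, a constant times the same quantity also bounds $E(\varepsilon)$ from below. The second term on the right is bounded for $\varepsilon\le\varepsilon_1$. The first one converges to the corresponding integral for $\psi$. This limit is positive, since $e^{a\psi}$ cannot be pluriharmonic when $\psi$ is psh and non-constant. This proves \eqref{eqE}.

Next, let $\Xi=\frac12(\alpha\wedge d^c\psi_R+d\psi_R\wedge\alpha^c)$. Pointwise,
$$Q(\Xi,\tau)=0,\qquad Q(\Xi,\Xi)=-\tfrac12Q(S,\tau).$$
Put $I=\langle Q(S,\beta+a\tau)\rangle$. Stokes' formula, applied to the forms
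$$e^{a\psi_R}d^c\psi_R\wedge S\wedge\omega^{n-2}\qquad\text{and}\qquad e^{a\psi_R}\alpha^c\wedge B\wedge\omega^{n-2},$$
gives $\langle Q(B,\Xi)\rangle=I$ and $\langle Q(B,B)\rangle=-aI$. Hence $D=B+a\Xi$ satisfies
\begin{equation}\label{eqD}
\langle Q(D,D)\rangle=a\,\langle Q(S,\beta+\tfrac a2\tau)\rangle .
\end{equation}

The Euler--Lagrange equation $d(e^{a\psi_R}\alpha^c\wedge\Omega\wedge\omega^{n-2})=0$ reads $Q(B,\Omega)=(1-a)Q(\Xi,\eta)$. Thus
$$Q(D,\Omega)=a\,Q(\Xi,P)+(1-a)\,Q(\Xi,\eta).$$
By the Cauchy--Schwarz inequality and $\eta\le2P$,
$$Q(\Xi,P)^2\le Q(S,P)\,Q(\tau,P),\qquad Q(\Xi,\eta)^2\le2\,Q(S,\eta)\,Q(\tau,P).$$
Moreover $Q(\Omega,\Omega)\ge2a\,Q(\tau,P)$. From \eqref{eqindex} we obtain
$$Q(D,D)\le\tfrac{3a}4\,Q(S,P)+C\,Q(S,\eta).$$
Comparing with \eqref{eqD} gives $\langle Q(S,\frac14P+\frac a2\tau)\rangle\le C\langle Q(S,\eta)\rangle$, and therefore
$$E(\varepsilon)\le C\varepsilon E'(\varepsilon).$$
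Together with the lower bound in \eqref{eqE}, this yields $E(\varepsilon_1)\ge C^{-1}\log(\varepsilon_1/\varepsilon_0)$. For large $R$ this contradicts the upper bound in \eqref{eqE}.
\end{proof}

\section{Torus actions on cyclic K\"ahler covers}

The three preceding sections combine to give our first theorem.

\begin{theorem}\label{thmtorus}
Let $(X,\omega,\gamma)$ be a cyclic K\"ahler cover of complex dimension $n\ge2$ with a flat action of a torus $T$. If the monodromy is semisimple and has an eigenvalue of modulus different from $1$, then $n=2$ and $\dim T=3$.
\end{theorem}

\begin{proof}
By Propositions \ref{propslow} and \ref{propfast}, there is a unit vector $v\in U$ for which $Jv$ is forward incomplete. By Proposition \ref{propincomplete}, $U=\mR v$ and the lifetime $\ell$ is a positive pluriharmonic function. It is $T$-invariant and satisfies
$$d\ell(Jv)=-1,\qquad\ell\circ\gamma=\lambda^c\ell .$$
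In particular $\ell\asymp e^{ct}$, so $\ell\colon X\to(0,\infty)$ is proper.

Define $s$ by $(s+1)c+n-1=0$. The form $\ell^sd^c\ell\wedge\omega^{n-1}$ descends to $M$, and its differential is $s\,\ell^{s-1}d\ell\wedge d^c\ell\wedge\omega^{n-1}$. By Stokes' formula $s=0$, that is, $c=1-n$.

The closed invariant form $d^c\ell$ restricts to a constant linear form on $\ft$, equal to $1$ on $v$. Its kernel $\mathfrak h$ is an $A$-invariant complement of $U$. Let $w$ be a unit vector in a minimal invariant subspace of $\mathfrak h$, of weight $c'$. We claim that $c'=\frac12$.

The field $Jw$ preserves $\ell$, so it is complete. Take a point $p$ and let $p'=f^v_{y_0}(p)$, with $0<y_0<\ell(p)$. The commuting flows of $Jv$ and $Jw$ define a rectangle $[0,y_0]\times[0,Y]\to X$, which stays in a compact set independent of $Y$. Integrating the closed form $\omega(w,\cdot)$ over its boundary shows that
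$$\int_0^Y|w|^2(f^w_yp)\,dy-\int_0^Y|w|^2(f^w_yp')\,dy$$
remains bounded as $Y\to\infty$. We divide by $Y$ and use \eqref{eqsize}. This gives $\ell(p)^{(1-2c')/c}\asymp\ell(p')^{(1-2c')/c}$, with constants independent of $y_0$. Since $\ell(p')=\ell(p)-y_0$ can be arbitrarily small, $c'=\frac12$.

Thus $A$ has the simple eigenvalue $\kappa=\lambda^{1-n}$, and all its other eigenvalues have modulus $\lambda^{1/2}$. From $|\det A|=1$ we get $\dim T=2n-1$.

The remaining arithmetic step is known (compare \cite{mmp}), and we include it for completeness. The characteristic polynomial of $A$ is irreducible over $\mQ$, because a non-trivial monic factor not vanishing at $\kappa$ would have constant term of modulus greater than $1$. Let $z\ne\kappa$ be a root. Then $(z\bar z)^{n-1}\kappa=1$. We apply a Galois automorphism sending $z$ to $\kappa$ and take moduli. If $z$ is real, we get $2(n-1)^2=\frac12$, which is impossible. Otherwise we get $(n-1)(2n-3)=1$, so $n=2$.
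\end{proof}

\section{lcK manifolds with reducible K\"ahler cover}

Let $M$ be a compact strict lcK manifold whose K\"ahler cover $\widetilde M=\mC^q\times N$ is reducible and non-flat, and let $\Gamma=\pi_1(M)$. Let $P^0$ be the identity component of the closure of the image of $\Gamma$ in the group of similarities of $N$. We need the following results of M.~Kourganoff \cite[Lemmas 4.1, 4.13 and 4.18]{k}, in the form given by B.~Flamencourt \cite[\S2 and Prop.~3.9]{f}.

The group $P^0$ is an abelian Lie group of isometries. Put $\mathcal G=\mC^q\times P^0$, where $\mC^q$ acts by translations. Then $\mathcal G$ is normalized by $\Gamma$, and $\Gamma_0=\Gamma\cap\mathcal G$ is a cocompact lattice in $\mathcal G$. The image of $\mC^q$ in the torus $T=\mathcal G/\Gamma_0$ is dense.

In our situation $\mathcal G$ acts holomorphically, because the elements of $P^0$ are limits of holomorphic maps.

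\begin{theorem}\label{thmmain}
Let $M$ be a compact strict lcK manifold whose K\"ahler cover is reducible and non-flat. If the holonomy group of the flat factor is virtually cyclic, then $M$ is an Inoue surface of type $S^0$.
\end{theorem}

\begin{proof}
It is enough to show that $n=2$. Indeed, $N$ then has real dimension $2$, and \cite[Prop.~5]{mmp} applies. We may therefore pass to a finite cover and assume that the holonomy group of the flat factor is infinite cyclic.

Let $\Gamma_1\supset\Gamma_0$ be the subgroup of $\Gamma$ acting on $\mC^q$ by translations. It acts by isometries on $\widetilde M$. Since $M$ is strict, $X=\widetilde M/\Gamma_1$ is a cyclic K\"ahler cover; let $\gamma$ be its generator with $\lambda>1$. By density, an automorphism of $T$ is determined by its restriction to $\mC^q$. Hence $\Gamma_1$ centralizes $\mathcal G$, and $T$ acts holomorphically on $X$, normalized by $\gamma$.

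Let $A$ be the induced automorphism of $\ft$. On $\mC^q$ it is $\lambda^{1/2}$ times a unitary map. This restriction is semisimple and has algebraic eigenvalues, so it is annihilated by a squarefree polynomial $\Pi\in\mQ[x]$. The kernel of $\Pi(A)$ is a rational subspace containing $\mC^q$, so it equals $\ft$. Thus $A$ is semisimple.

It remains to find a subtorus whose action is flat. Restriction to an orbit defines a map
$$r\colon H^1(X,\mC)=\mathrm{Hom}(H_1(X,\mZ),\mC)\longrightarrow\ft^*\otimes\mC ,$$
which intertwines $\gamma^*$ with $A^*$ and commutes with the action of $\mathrm{Aut}(\mC)$. Let $V$ be the span of the images of the eigenvectors of $\gamma^*$. It is stable under $A^*$ and under $\mathrm{Aut}(\mC)$, so it is defined over $\mQ$. The differentials of linear coordinates diagonalizing $A$ on $\mC^q$ descend to $X$. Hence $V$ contains an eigenvector whose eigenvalue has modulus $\lambda^{1/2}$.

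Let $\ft'$ be a rational $A$-invariant complement of the annihilator of $V$, and let $T'$ be the corresponding subtorus. Then $V\simeq\ft'^*\otimes\mC$. So $A|_{\ft'}$ has an eigenvalue off the unit circle, and $\ft'^*\otimes\mC$ has a basis consisting of restrictions of eigenclasses of $\gamma^*$.

Each of these classes contains a closed eigenform. Indeed, suppose that $\gamma^*\xi-k\xi=df$, and write $f=f_++f_-$ with $f_+$ supported in $\{t\ge0\}$ and $f_-$ in $\{t\le1\}$. The locally finite sum
$$u=\sum_{j\ge0}k^{-j-1}f_-\circ\gamma^j-\sum_{j\ge1}k^{j-1}f_+\circ\gamma^{-j}$$
satisfies $\gamma^*(\xi+du)=k(\xi+du)$. After averaging over $T'$, these eigenforms are the components of a closed $\ft'\otimes\mC$-valued form $\vartheta$ with $\vartheta(v)=v$ on $\ft'$ and $\gamma^*\vartheta=A\vartheta$. The real part of $\vartheta$ shows that the action of $T'$ is flat. By Theorem \ref{thmtorus}, $n=2$.
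\end{proof}

\begin{cor}
Let $M$ be a compact strict lcK manifold with $b_1(M)=1$, whose K\"ahler cover is reducible and non-flat. If the flat factor is $\mC$, or more generally if its holonomy group is abelian, then $M$ is an Inoue surface of type $S^0$.
\end{cor}

\begin{proof}
An abelian holonomy group is a quotient of $H_1(M,\mZ)$, so it is virtually cyclic.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{thmmain}, every conformal vector field on $M$ vanishes.
\end{cor}

\begin{proof}
The K\"ahler cover is the product of $\mC$ with a non-flat surface, so it is neither flat nor hyperk\"ahler. By \cite[Theorem 6.2]{mp}, conformal vector fields on $M$ are holomorphic. Surfaces of type $S^0$ have no non-zero holomorphic vector fields \cite{i}.
\end{proof}

\begin{remark}\label{remlimit}
Some hypothesis on the holonomy is needed in Theorem \ref{thmmain}, as the OT manifolds with $s\ge2$ show. Our proof uses it to ensure that $t$ is proper and that, by \eqref{eqsize}, the size of each Killing field is governed by $t$ alone. Both properties can fail for larger holonomy groups. Whether every compact strict lcK manifold with reducible non-flat K\"ahler cover is finitely covered by an OT manifold is not decided here.
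\end{remark}

\end{document}
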